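\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\LT}{LT}

\begin{document}

\title{An exact formula for Rubin--Stark elements at finite places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2016, Hirose conjectured an exact formula for Rubin--Stark elements of any rank in terms of values of Shintani zeta functions. It refines the leading term conjecture of Gross. We prove the formula for all abelian CM extensions and all sets of split finite places, when the totally real base field has degree at least four and all its ramification indices are odd. Over an arbitrary totally real field, we prove it away from $2$ and the primes that have an even ramification index.
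\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The conjecture of Hirose}

Let $F$ be a totally real field of degree $n\geq2$, and let $H/F$ be a finite abelian CM extension with group $G$. Let $S$ be a finite set of places of $F$ containing the infinite places and those ramified in $H$. Let $T$ be a finite set of primes satisfying the following condition from \cite{H1}.
\begin{itemize}
\item[(C)] The residue characteristics of the primes in $T$ are distinct from each other and from those of the primes in $S$. Moreover $T$ contains two primes of degree one, or a prime of degree one and norm at least $n+2$.
\end{itemize}
Put
\[
\Theta_{S,T,H}(s):=\prod_{\fp\notin S}(1-\sigma_\fp^{-1}N\fp^{-s})^{-1}\prod_{\fp\in T}(1-\sigma_\fp^{-1}N\fp^{1-s}),\qquad \Theta_{S,T,H}:=\Theta_{S,T,H}(0).
\]
Let $V=\{v_1,\dots,v_r\}\subset S$ be a set of finite places which split completely in $H$. Choose a place $w_j$ of $H$ above $v_j$, so that $H\subset F_{v_j}$. The group $\OO_{H,S,T}^\times$ of $S$-units congruent to $1$ above $T$ is free abelian. For homomorphisms $a_1,\dots,a_r$ from this group to a ring, put
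\[
(a_1,\dots,a_r)(u_1\wedge\dots\wedge u_r):=\det(\tilde a_j(u_i))_{i,j},\qquad\tilde a(u):=\sum_{\sigma\in G}a(\sigma u)\sigma^{-1}.
\]
The Rubin--Stark element $\epsilon\in\Q\otimes\bigwedge^r_{\Z[G]}\OO_{H,S,T}^\times$ is determined by
\[
(-\log|\cdot|_{w_1},\dots,-\log|\cdot|_{w_r})(\epsilon)=\lim_{s\to0}s^{-r}\Theta_{S,T,H}(s)
\]
and by the condition that it vanishes at each character of $G$ at which the limit does. Rubin \cite{Ru} conjectured that $(a_1,\dots,a_r)(\epsilon)\in\Z[G]$ for all $\Z$-valued $a_j$. In our setting this is a theorem \cite{DKS}. We may therefore view $\epsilon$ as an element of $(\OO_{H,S,T}^\times)^{\otimes r}\otimes\Z[G]$.

For each place $v$, choose an open subgroup $J_v\subset F_v^\times$ of local norms from $H$. We take $J_v=\mathbb{R}_{>0}$ for real $v$, $J_v\subset O_v^\times$ for finite $v$, and $J_v=O_v^\times$ for $v\notin S$. Put $N_v:=F_v^\times/J_v$ and $N_F:=\mathbb{A}_F^\times/\prod_vJ_v$. The embeddings $H\subset F_{v_j}$ give an element
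\[
\loc(\epsilon)\in N_{v_1}\otimes\dots\otimes N_{v_r}\otimes\Z[G].
\]
Let $D_V\subset\Z[N_F]$ be the product over $v\in V$ of the kernels of the maps $\Z[N_F]\to\Z[N_F/N_v]$. From values of Shintani zeta functions, Hirose \cite{H1} constructed an element $\hat\Theta_{S,V}\in H_0(F^\times,D_V)$ which lifts the Stickelberger elements. Its leading term $\LT(\hat\Theta_{S,V})$ is its image in
\[
D_V\otimes_{\Z[N_F]}\Z[G]\simeq N_{v_1}\otimes\dots\otimes N_{v_r}\otimes\Z[G].
\]
Here the isomorphism sends $\prod_j([x_j]-1)\otimes g$ to $x_1\otimes\dots\otimes x_r\otimes g$.

\begin{conj}[Hirose \cite{H1}]\label{conj}
For all $(J_v)_v$, we have
\[
\LT(\hat\Theta_{S,V})=\loc(\epsilon).
\]
\end{conj}

After the reciprocity maps are applied, this becomes the leading term conjecture of Gross, which generalizes the conjectures in \cite{Gr}. Conjecture \ref{conj} is finer, because the reciprocity maps kill the global units of $F$. For $r=1$ it is a formula for the Brumer--Stark unit itself, of the kind proposed by Dasgupta \cite{Da} and by Dasgupta and Spiess \cite{DS}.

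Hirose stated the conjecture for any abelian $H$, and allowed real places in $V$. He treated the case where all of $S$ splits in $H$ and $\#(S\setminus V)=1$ in \cite[Theorem 3]{H2}, together with his proof of the refined class number formula. In this paper, we prove the following.

\begin{thm}\label{thm:main1}
Suppose that $n\geq4$ and that all ramification indices of $F/\Q$ are odd. Then Conjecture \ref{conj} is true for all $H$, $S$, $T$ and $V$ as above.
\end{thm}

This applies, for instance, to every Galois field $F$ of odd degree at least five.

\subsection{The conjecture over an arbitrary totally real field}

Put
\[
\mathcal{E}:=\LT(\hat\Theta_{S,V})-\loc(\epsilon).
\]
For a prime $\ell$, let $\mathcal{E}_\ell$ be the image of $\mathcal{E}$ after tensoring with $\Z_\ell$. Since $\mathcal{E}$ lies in a finitely generated abelian group, it vanishes if and only if all $\mathcal{E}_\ell$ do. Theorem \ref{thm:main1} is a special case of the next theorem.

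\begin{thm}\label{thm:main2}
Let $\ell$ be a prime for which one of the following conditions holds.
\begin{itemize}
\item[(A)] The field $H\cap F(\mu_{\ell^\infty})$ is totally real.
\item[(B)] Every place of $F$ above $\ell$ lies in $S\setminus V$.
\end{itemize}
If $\ell$ is odd or $n\geq4$, then $\mathcal{E}_\ell=0$. If $\ell=2$ and $n\leq3$, then $2^{4-n}\mathcal{E}_2=0$. Moreover, if all ramification indices of $\ell$ in $F$ are odd, then {\rm(A)} or {\rm(B)} holds for every $H$, $S$ and $V$.
\end{thm}

At odd primes we can locate the remaining obstruction more precisely.

\begin{thm}\label{thm:main3}
Let $\ell$ be an odd prime. Then $\mathcal{E}_\ell$ is fixed by $\Gal(H/H\cap F(\mu_{\ell^\infty}))$. If $\ell$ lies below no prime of $T$, and no place above $\ell$ splits completely in a CM subextension of $(H\cap F(\mu_\ell))/F$, then $\mathcal{E}_\ell=0$.
\end{thm}

These theorems do not settle Hirose's conjecture in full. Some cases remain open at primes with an even ramification index, and a bounded error remains at $2$ when $n\leq3$. We do not treat fields $H$ that are not CM. Nor do we treat real places in $V$, where the Rubin--Stark conjecture itself is open in general.

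The closest earlier results concern $r=1$. Let $p$ be the residue characteristic of $v_1$. Dasgupta \cite[\S5]{Da} showed how to deduce his formula, up to a root of unity, from the conjecture of Gross. Dasgupta and Kakde \cite[Theorem 1.6]{DK2} proved the formula up to a root of unity for odd $p$, assuming (A) for $\ell=p$ and a condition on $S$. Honnor \cite{Ho} treats the root of unity for odd $p$, assuming only (A) for $\ell=p$. His theorem and the rank one case of ours do not contain each other: we impose a condition at each $\ell$, but we allow $p=2$. For $r\geq2$ we know of no earlier result on Hirose's conjecture other than \cite{H2}.

\subsection{The outline of the proof}

Our main input is the minus part of the equivariant Tamagawa number conjecture. It was proved by Dasgupta, Kakde and Silliman \cite{DKS}, building on \cite{DK1,DKSW,BBDS}. The proof has four steps.
\begin{enumerate}
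\item We evaluate Hirose's elements on local characters. The values form what we call a Stickelberger system (Section \ref{sec:sys}).
\item We construct a second Stickelberger system from Ritter--Weiss modules, which computes $\loc(\epsilon)$. By \cite{DKS}, the two systems agree in rank zero (Section \ref{sec:RW}).
\item We show that their difference is killed by $(\sigma-1)^2$ whenever $\sigma$ fixes the $\ell$-power roots of unity. For odd $\ell$, it is killed by $\sigma-1$ (Section \ref{sec:aux}). This settles case (A).
\item In case (B), we deform by a global character ramified above $\ell$, and apply the previous step to an inertia group at a place in $V$ (Section \ref{sec:wild}).
\end{enumerate}
The use of auxiliary primes in the third step is Dasgupta's \cite{Da}, and the idea of combining invariance with norm compatibility appears in \cite{Ho}. The second step follows the method of Burns \cite{Bu} and of Burns, Kurihara and Sano \cite{BKS}.

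Two points are new. First, an induction on $r$ loses at most two Euler factors, whatever the rank. At $\ell=2$ this loss is absorbed by the known divisibility coming from the real places. Second, the induction allows places that do not split. This makes the last step possible, and that step reaches cyclotomic characters, for which the auxiliary primes give nothing.

\subsection{Setting, notations and remarks}

We fix $F$, $T$, a prime $\ell$ and a real place $v_0$. The sets $S$ and $V$ will vary. We write $W$ for the set of the $n-1$ real places other than $v_0$. We write $O_v$ for the valuation ring at a finite place $v$, and $\pi_v$ for a uniformizer. For a group $A$, we denote by $I(A)$ the augmentation ideal of $\Z[A]$.

For a finite abelian CM extension $K/F$, we write $G_K$ for its group and $c\in G_K$ for the complex conjugation. The maps $\rec_v:F_v^\times\to G_K$ send uniformizers to arithmetic Frobenius elements. We put
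\[
\Gamma_K:=\Gal(K/K\cap F(\mu_{\ell^\infty})),\qquad e:=\begin{cases}1&\ell\neq2,\\2&\ell=2.\end{cases}
\]
A pair $(K,S)$ is \emph{admissible} if $K/F$ is such an extension, $S$ is finite and contains the infinite places and those ramified in $K$, and (C) holds.

In Sections \ref{sec:sys}--\ref{sec:wild} we fix $m\geq1$ and identify $\Z/\ell^m$ with $\ell^{-m}\Z/\Z\subset\Q_\ell/\Z_\ell$. We put
\[
R(K):=\Z[G_K]/(\ell^m,1+c),\qquad\nu(\tau):=1+\tau+\dots+\tau^{\ell^m-1}.
\]
If $A\subset G_K$ is a subgroup not containing $c$, then $R(K)$ is free over $(\Z/\ell^m)[A]$.

\section{Stickelberger systems}\label{sec:sys}

\subsection{Definition}

\begin{defn}
A \emph{test} for an admissible pair $(K,S)$ is a family $\varphi=(\varphi_v)_{v\in V}$ indexed by a set $V\subset S$ of finite places. Each $\varphi_v:F_v^\times\to\Z/\ell^m$ is a continuous surjective homomorphism, and we require $\rec_v$ to factor through $\varphi_v$. Thus $\rec_v(x)=\tau_v^{\varphi_v(x)}$ for some $\tau_v\in G_K$. We put
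\[
R_\varphi(K):=R(K)/(\nu(\tau_v):v\in V).
\]
The test is \emph{split} if all $\tau_v$ are trivial. In that case $R_\varphi(K)=R(K)$.
\end{defn}

We write $\varphi\setminus v$ for the test obtained by omitting $\varphi_v$. Multiplication by $\tau_v-1$ defines a map $R_\varphi(K)\to R_{\varphi\setminus v}(K)$.

\begin{defn}
A \emph{Stickelberger system} is a family of elements $x_\varphi(K,S)\in R_\varphi(K)$, one for each admissible pair and each test for it, with the following properties.
\begin{itemize}
\item[(S1)] If $K\subset K_1$, then $x_\varphi(K_1,S)$ maps to $x_\varphi(K,S)$.
\item[(S2)] For $v\in V$, we have $x_{\varphi\setminus v}(K,S)=(\tau_v-1)x_\varphi(K,S)$.
\item[(S3)] For $\fq\notin S$, we have $x_\varphi(K,S\cup\{\fq\})=(1-\sigma_\fq^{-1})x_\varphi(K,S)$.
\item[(S4)] If $\fq\notin S$ splits completely in $K$, and $\varphi'$ is obtained from $\varphi$ by adjoining $\ord_\fq\bmod\ell^m$, then $x_{\varphi'}(K,S\cup\{\fq\})=x_\varphi(K,S)$.
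\end{itemize}
Each identity is required whenever its terms are defined. The system is \emph{null} if $x_\emptyset(K,S)=0$ for all $(K,S)$.
\end{defn}

A test determines crossed homomorphisms $\xi_v:F_v^\times\to R_\varphi(K)$ for $v\in V\cup W$, where $F_v^\times$ acts through $\rec_v$. They are
\[
\xi_v(x):=1+\tau_v+\dots+\tau_v^{\varphi_v(x)-1}\quad(v\in V),\qquad
\xi_w(x):=\begin{cases}0&x>0\\-1&x<0\end{cases}\quad(w\in W).
\]
We have
\begin{equation}\label{eq:xi}
(\tau_v-1)\xi_v=\rec_v-1,\qquad(1-c)\xi_w=\rec_w-1.
\end{equation}
In the second identity, multiplication by $1-c$ is regarded as a map from $\Z[G_K]/(1+c)$ to $\Z[G_K]$, or as its reduction modulo $\ell^m$.

\subsection{The system attached to Shintani zeta functions}

We recall what we need from \cite[\S\S1--2]{H1}. Let $\Sigma\subset S\setminus\{v_0\}$. For $Y\subset\Sigma$, put $\bar Y:=Y\cup(S\setminus\Sigma)$ and
\[
\delta_{\bar Y}:=\prod_{\fp\in\bar Y,\ \fp\nmid\infty}(1-[\fp])\prod_{\fp\in T}(1-N\fp\,[\fp]).
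\]
Put $N^S:=\prod'_{v\notin S}N_v$, and let $\iota(\mathfrak a)\in N^S$ be the element attached to an ideal $\mathfrak a$. Hirose defines a cube $Y\mapsto B(Y)$ of $\Z[F^\times]$-modules. The module $B(Y)$ is induced from
\[
\mathcal K_{\bar Y}\otimes\mathcal A_{\bar Y}\otimes\Z[N^S],
\]
on which the elements of $F^\times$ prime to the residue characteristics of $T$ act. Here $\mathcal K_{\bar Y}$ is a module of chains of cones which depends only on the real places in $\bar Y$. The module $\mathcal A_{\bar Y}$ has as a $\Z$-basis the elements $\mathfrak b\delta_{\bar Y}$, for fractional ideals $\mathfrak b$ prime to these residue characteristics.

There is a map of cubes
\[
\mathcal L:B(Y)\to\Z\Bigl[N_F\Big/\prod_{v\in\Sigma\setminus Y}N_v\Bigr].
\]
It sends $C\otimes\gamma\otimes[a]$ to the sum $\sum_{x\in F^\times}C(x)\mathbf 1_\gamma(x)[x_{\bar Y}^{-1}a]$, regularized as the value at zero of a Shintani zeta function. The boundaries of the cones are assigned by means of $v_0$ and a sign, which we keep fixed. Finally, there is the class
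\[
\vartheta=\sum_{\mathfrak a}C_0\otimes\mathfrak a^{-1}\delta_S\otimes[\iota(\mathfrak a)]\in H_0(F^\times,B(\Sigma)).
\]
Here $C_0$ is a signed fundamental domain for the totally positive units, and $\mathfrak a$ runs through the narrow ideal classes. Each summand depends only on the class of $\mathfrak a$.

Hirose proves that the modules $B(Y)$ have no higher $F^\times$-homology, and that $\vartheta$ maps to zero in each $H_0(F^\times,B(\Sigma\setminus\{v\}))$. So $\vartheta$ defines a unique class in the degree zero hyperhomology of the total complex of $B$. The total complex of the target of $\mathcal L$ is a resolution of $D_\Sigma$. We thus obtain an element $Q_{S,\Sigma}\in H_0(F^\times,D_\Sigma)$.

Let $\hat\Theta_{S,\Sigma}$ be the image of $Q_{S,\Sigma}$ under the involution $[x]\mapsto[x^{-1}]$. With this normalization an ideal contributes the inverse of its Frobenius, as in \cite{H2}. Hirose's interpolation property then reads
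\begin{equation}\label{eq:interp}
\rec(\hat\Theta_{S,\Sigma})=\Theta_{S,T,K}
\end{equation}
whenever $(K,S)$ is admissible and the $J_v$ are small enough. The elements $\hat\Theta_{S,\Sigma}$ are compatible with shrinking the $J_v$, which we do without further comment.

\begin{lem}\label{lem:Hirose}
\begin{enumerate}
\item For $\Sigma'\subset\Sigma$, the inclusion $D_\Sigma\subset D_{\Sigma'}$ sends $\hat\Theta_{S,\Sigma}$ to $\hat\Theta_{S,\Sigma'}$.
\item Let $\fq\notin S$ be a prime such that $S\cup\{\fq\}$ satisfies {\rm(C)}, and take $J_\fq=O_\fq^\times$. Then the isomorphism $1-[\pi_\fq]^{-1}:D_\Sigma\to D_{\Sigma\cup\{\fq\}}$ sends $\hat\Theta_{S,\Sigma}$ to $\hat\Theta_{S\cup\{\fq\},\Sigma\cup\{\fq\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the cubes for $\Sigma'$ are the faces $Y\supset\Sigma\setminus\Sigma'$ of the cubes for $\Sigma$, and $\vartheta$ is the same for both. The claim follows by projecting the total complexes to these faces.

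For (2), let $B_1$ and $\vartheta_1$ be the objects attached to $(S\cup\{\fq\},\Sigma\cup\{\fq\})$. Let $\varpi:=[\pi_\fq]$ act on $B$ through the factor $\Z[N^S]$. Then $\varpi-1$ is injective on $B(Y)$, and $B_1(Y)=B(Y)/(\varpi-1)$ for $Y\subset\Sigma$. Define $B_1(Y\cup\{\fq\})\to B(Y)$ by
\[
C\otimes\mathfrak b\delta_{\bar Y\cup\{\fq\}}\otimes[a]\longmapsto C\otimes\mathfrak b(1-[\fq])\delta_{\bar Y}\otimes[a\pi_\fq^{-\ord_\fq\mathfrak b}].
\]
This map is equivariant and commutes with the edges of the cubes. It commutes with $\mathcal L$, because $\ord_\fq x=\ord_\fq\mathfrak b$ for every $x$ in the support of the function attached to $\mathfrak b\delta_{\bar Y\cup\{\fq\}}$. It sends $\vartheta_1$ to
\[
\sum_{\mathfrak a}C_0\otimes\mathfrak a^{-1}(1-[\fq])\delta_S\otimes[\iota(\mathfrak a)]=(1-\varpi)\vartheta.
\]
We thus have a map from $B_1$ to the cube $B\to B/(\varpi-1)$, whose terms also have no higher homology. Multiplication by $1-\varpi$ identifies the total complex of $B$ with that of this cube, up to quasi-isomorphism. Hence $Q_{S\cup\{\fq\},\Sigma\cup\{\fq\}}=(1-\varpi)Q_{S,\Sigma}$. Applying the involution gives (2).
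\end{proof}

Let $\varphi$ be a test for $(K,S)$. The module $D_{V\cup W}$ is induced from $\bigotimes_{v\in V\cup W}I(N_v)$. So there is a $\Z[N_F]$-linear map
\[
D_{V\cup W}\to R_\varphi(K),\qquad\prod_{v\in V\cup W}([x_v]-1)\mapsto\prod_{v\in V\cup W}\xi_v(x_v).
\]
It factors through $H_0(F^\times,D_{V\cup W})$. Let $\theta_\varphi(K,S)$ be the image of $\hat\Theta_{S,V\cup W}$.

A split test for $(H,S)$ gives a map $\bigotimes_{v\in V}N_v\otimes\Z[G]\to(\Z/\ell^m)[G]$, which we also denote by $\varphi$.

\begin{prop}\label{prop:theta}
The family $\theta$ is a Stickelberger system. The element $2^{1-n}\Theta_{S,T,K}$ lies in $\Z[G_K]/(1+c)$, and $\theta_\emptyset(K,S)$ is its reduction. For a split test $\varphi$ for $(H,S)$, we have
\[
\varphi(\LT(\hat\Theta_{S,V}))=(1-c)^{n-1}\theta_\varphi(H,S).
\]
\end{prop}

\begin{proof}
Property (S1) is clear. Property (S2) and the last formula follow from Lemma \ref{lem:Hirose} (1) and \eqref{eq:xi}. Properties (S3) and (S4) follow from the two parts of Lemma \ref{lem:Hirose}. For the empty test, the definition makes sense with values in the torsion-free ring $\Z[G_K]/(1+c)$. By \eqref{eq:xi} and \eqref{eq:interp}, the resulting element multiplied by $2^{n-1}$ is $\Theta_{S,T,K}$.
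\end{proof}

\section{Ritter--Weiss determinants}\label{sec:RW}

\subsection{The theorem of Dasgupta, Kakde and Silliman}

Let $K'/F$ be a finite abelian CM extension unramified at $T$. Let $S'$ be a sufficiently large finite set of places disjoint from $T$, which contains the infinite places and those ramified in $K'$. For $v\in S'$, fix a place $w$ of $K'$ above $v$. Let $\mathcal W_v$ be the relative Weil group of $K'_w/F_v$. We write $\gamma\mapsto\bar\gamma$ for the map $\mathcal W_v\to\mathcal W_v^{\rm ab}=F_v^\times$.

The local module of Ritter and Weiss \cite{RW}, induced to $G_{K'}$, is
\[
Y_v:=\Z_\ell[G_{K'}]\otimes_{\Z[\mathcal W_v]}I(\mathcal W_v).
\]
Let $P(K')$ be their global module, denoted by $V^T_{S'}(K')\otimes\Z_\ell$ in \cite[\S2.1]{DKS}. It is free of rank $\#S'-1$ over $\Z_\ell[G_{K'}]$, and it comes with maps to the $Y_v$.

Let $R$ be a commutative $\Z_\ell[G_{K'}]$-algebra. A crossed homomorphism $\xi:F_v^\times\to R$ defines a linear form
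\[
f_v[\xi]:P(K')\to Y_v\to R,\qquad1\otimes([\gamma]-1)\mapsto\xi(\bar\gamma).
\]
Suppose that $K\subset K'$ is unramified at $v$, and that $R$ is a $\Z_\ell[G_K]$-algebra. Let $o_v$ be the crossed homomorphism which vanishes on $O_v^\times$ and sends $\pi_v$ to $\sigma_v$. Then
\begin{equation}\label{eq:ov}
\rec_v-1=(1-\sigma_v^{-1})o_v,\qquad\text{and}\qquad o_v=\ord_v\ \text{ if }\sigma_v=1.
\end{equation}

Let $(K,S)$ be admissible, with $K\subset K'$ and $S\subset S'$. By the \emph{rows of $(K,S)$} we mean the $\#S'-1$ linear forms
\[
f_v[\rec_v-1]\quad(v\in S\setminus\{v_0\}),\qquad f_v[o_v]\quad(v\in S'\setminus S),
\]
with values in $\Z_\ell[G_K]$.

The norm identifies the $\Gal(K'/K)$-coinvariants of $P(K')$ with $P(K)$ \cite[\S2.2]{DKS}. On the local modules the norm is given by the transfer of Weil groups, so the forms $f_v[\xi]$ may be computed with either field. The rows of $(K,S)$ are the components of the map denoted by $f^T_S(K)$ in \cite{DKS}. Their common kernel on $P(K)$ is $\OO_{K,S,T}^\times\otimes\Z_\ell$, which maps to the local modules diagonally \cite[Appendix A]{DK1}.

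\begin{thm}[{\cite[Theorem 1 and \S2.2]{DKS}}]\label{thm:DKS}
There is a basis of $P(K')$ with the following property. For each $(K,S)$ as above, the determinant of the rows of $(K,S)$ on this basis equals $\Theta_{S,T,K}$ in $\Z_\ell[G_K]/(1+c)$.
\end{thm}

The cited theorem is stated for the smallest $S$ allowed for $K$. Enlarging $S$ multiplies both sides by the same Euler factors, by \eqref{eq:ov}. We take all determinants on such a basis.

\subsection{The system attached to Ritter--Weiss modules}

Let $\varphi$ be a test for $(K,S)$. For each $v\in V\cup W$, replace the row of $(K,S)$ at $v$ by $f_v[\xi_v]$. Let $\Delta_\varphi(K,S)\in R_\varphi(K)$ be the resulting determinant.

This definition applies to a given $(K,S)$ once $(K',S')$ is large enough. The pairs $(K',S')$ form a directed set, and the rings $R_\varphi(K)$ are finite. We define $\Delta_\varphi(K,S)$ for all $(K,S)$ at once by taking the limit along an ultrafilter containing the final segments of this set. Each identity below involves finitely many terms, so it is enough to check it for a fixed large $(K',S')$.

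\begin{prop}\label{prop:Delta}
The family $\Delta$ is a Stickelberger system, and $\Delta_\emptyset=\theta_\emptyset$. For a split test $\varphi$ for $(H,S)$, we have
\[
\varphi(\loc(\epsilon))=(1-c)^{n-1}\Delta_\varphi(H,S).
\]
\end{prop}

\begin{proof}
Property (S1) is clear. Property (S2) follows from \eqref{eq:xi}, and (S3) and (S4) follow from \eqref{eq:ov}. For the empty test, the determinant is defined in $\Z_\ell[G_K]/(1+c)$. By \eqref{eq:xi} and Theorem \ref{thm:DKS}, it equals $2^{1-n}\Theta_{S,T,K}$.

We prove the last formula. Put $U:=\OO_{H,S,T}^\times\otimes\Z_\ell\subset P(H)$. Since $v_j$ splits in $H$, the local module of $H$ at $v_j$ is $F_{v_j}^\times\otimes\Z_\ell[G]$. Therefore
\begin{equation}\label{eq:split}
f_{v_j}[\xi](u)=\sum_{\sigma\in G}\xi(\sigma u)\sigma^{-1}
\end{equation}
for $u\in U$ and for any homomorphism $\xi$ from $F_{v_j}^\times$ to $\Z_\ell$ or $\Z/\ell^m$.

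Let $g_1,\dots,g_r:P(H)\to\Z_\ell[G]$ be linear forms. Let $\det(g)$ be the determinant of the rows of $(H,S)$, with the row at $v_j$ replaced by $g_j$. Write $g_j|_U=\tilde a_j$ with $a_j:U\to\Z_\ell$. We claim that
\begin{equation}\label{eq:RS}
\det(g)=(a_1,\dots,a_r)(\epsilon).
\end{equation}
We check this at each character $\chi$ of $G$.

Suppose that $\chi$ is even, or that it is trivial on the decomposition group at some finite place of $S\setminus V$. Then one of the remaining rows vanishes at $\chi$; for even $\chi$ we use $W\neq\emptyset$. Also $\chi(\Theta_{S,T,H}(s))$ has order greater than $r$ at zero. So both sides vanish.

Otherwise, the $\chi$-part of $U$ has rank $r$. The original rows at $V$ are zero, so the remaining rows are independent at $\chi$ and cut out the $\chi$-part of $U$. Both sides of \eqref{eq:RS} are then alternating forms in the restrictions of the $g_j$ to this space of dimension $r$. It suffices to compare them for $g_j=f_{v_j}[o_{v_j}]$, that is, for $a_j=\ord_{w_j}$. The left side is $\chi(\Theta_{S\setminus V,T,H})\neq0$, by Theorem \ref{thm:DKS}. The right side is the same, because $-\log|\cdot|_{w_j}=\log Nv_j\cdot\ord_{w_j}$ and
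\[
\lim_{s\to0}s^{-r}\Theta_{S,T,H}(s)=\Theta_{S\setminus V,T,H}\prod_j\log Nv_j.
\]
This proves \eqref{eq:RS}.

Since $P(H)$ is free, we can choose $g_j$ lifting $f_{v_j}[\varphi_{v_j}]:P(H)\to(\Z/\ell^m)[G]$. Reduce \eqref{eq:RS} modulo $\ell^m$. By \eqref{eq:split}, the right side becomes $\varphi(\loc(\epsilon))$. By \eqref{eq:xi} applied to the rows at $W$, the left side becomes $(1-c)^{n-1}\Delta_\varphi(H,S)$.
\end{proof}

In particular, $\theta-\Delta$ is a null system. The next two sections concern an arbitrary null system $d$, and use only class field theory.

\section{Auxiliary primes}\label{sec:aux}

\subsection{Construction of global characters}

We write $\OO_V^\times$ for the group of elements of $F^\times$ which are units at the finite places outside $V$.

\begin{lem}\label{lem:glue}
Let $V$ and $Q$ be disjoint finite sets of finite places. Let $\psi_v:F_v^\times\to\Q_\ell/\Z_\ell$ for $v\in V$, and $\psi_\fq:O_\fq^\times\to\Q_\ell/\Z_\ell$ for $\fq\in Q$, be continuous characters whose sum vanishes on $\OO_V^\times$. Then they are the restrictions of a faithful character of $\Gal(L/F)$, for some totally real cyclic $\ell$-extension $L/F$ unramified outside $V\cup Q$.
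\end{lem}

\begin{proof}
Take trivial characters at the other places. We get a character of
\[
\Bigl(\prod_{v\mid\infty}F_v^\times\times\prod_{v\in V}F_v^\times\times\prod_{v\notin V,\ v\nmid\infty}O_v^\times\Bigr)\Big/\OO_V^\times.
\]
This is an open subgroup of finite index in the idele class group. The character extends to the whole group because $\Q_\ell/\Z_\ell$ is divisible.
\end{proof}

\begin{lem}\label{lem:cheb}
Let $K/F$ be a finite abelian CM extension and let $\sigma\in\Gamma_K$. Let $\phi:\OO_V^\times\to\Z/\ell^m$ be a homomorphism. For every large $k$, there are distinct primes $\fq_1,\dots,\fq_e$ outside any given finite set, and continuous characters $\psi_i:O_{\fq_i}^\times\to\Q_\ell/\Z_\ell$, such that:
\begin{itemize}
\item each $\fq_i$ has Frobenius $\sigma$ in $G_K$;
\item $\psi_1$ has order $\ell^k$;
\item $\phi+\psi_1+\dots+\psi_e=0$ on $\OO_V^\times$.
\end{itemize}
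\end{lem}

\begin{proof}
Write $\OO_V^\times=\{\pm1\}\times U_0$. Fix compatible primitive roots of unity $\zeta_{\ell^j}$, and compatible $\ell$-power roots of a basis of $U_0$. The Kummer cocycle $b$ and the cyclotomic character $\kappa$ give a homomorphism
\[
(b,\kappa):\Gal(\bar F/F)\to\operatorname{Hom}(U_0,\Z_\ell)\rtimes\Z_\ell^\times.
\]
By Kummer theory, the image of $\Gal(\bar F/K)$ is open. Since $\sigma\in\Gamma_K$, it has a lift $g_0$ with $\kappa(g_0)=1$. Put $b_0:=b(g_0)$. Every pair close enough to $(b_0,1)$ is then the image of a lift of $\sigma$.

If $\ell$ is odd, we can arrange that $b_0=0$. Indeed, the commutator of $g_0$ with a complex conjugation fixes $K$ and has image $(2b_0,1)$. The image of $\Gal(\bar F/K)$ is closed, so it contains $(b_0,1)$, and we can modify $g_0$ accordingly.

Let $b'$ be close to $b_0$, and let $j$ be large. By Chebotarev's theorem, there are infinitely many primes $\fq$ with a Frobenius element which restricts to $\sigma$ and has image $(b',1+\ell^j)$ modulo $\ell^{j+1}$. For such a prime, $\ell^j$ exactly divides $N\fq-1$. The $\ell^j$-th power residue symbol is a character $\alpha:O_\fq^\times\to\Q_\ell/\Z_\ell$ of order $\ell^j$, and
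\[
\alpha|_{U_0}=\ell^{-j}b',\qquad\alpha(-1)=\begin{cases}0&\ell\neq2,\\1/2&\ell=2.\end{cases}
\]
We say that $(\fq,\alpha)$ has type $(b',j)$.

Choose $\beta\in\operatorname{Hom}(U_0,\Z_\ell)$ with $\ell^{-k}\beta=\phi|_{U_0}$ in $\Q_\ell/\Z_\ell$. It is divisible by $\ell^{k-m}$, so for large $k$ there is a pair $(\fq_1,\psi_1)$ of type $(b_0-\beta,k)$. Then $\phi+\psi_1=\ell^{-k}b_0$ on $U_0$. If $\ell$ is odd, we are done.

Let $\ell=2$. If $\phi(-1)=0$, take $(\fq_2,\alpha)$ of type $(b_0,k)$ and put $\psi_2:=-\alpha$. If $\phi(-1)=1/2$, take $(\fq_2,\alpha)$ of type $(b_0,k+1)$ and put $\psi_2:=-2\alpha$. In both cases $\phi+\psi_1+\psi_2$ vanishes on $U_0$ and at $-1$.
\end{proof}

\subsection{Annihilation of null systems}

We will use the relation
\begin{equation}\label{eq:unip}
\gamma^{\ell^m}-1\in(\ell^m,(\gamma-1)^2)\subset\Z[\gamma].
\end{equation}

\begin{prop}\label{prop:ann}
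Let $d$ be a null Stickelberger system. For every test $\varphi$ for an admissible pair $(K,S)$, and every $\sigma\in\Gamma_K$, we have
\[
(\sigma-1)^ed_\varphi(K,S)=0.
\]
\end{prop}

\begin{proof}
We use induction on $\#V$, for all $(K,S)$ simultaneously. The case $V=\emptyset$ is the definition of a null system.

Fix $v\in V$. Apply Lemma \ref{lem:cheb} to $\sigma$ and the restriction of $\varphi_v$ to $\OO_V^\times$, with $k\geq3m$. Choose the $\fq_i$ outside $S$ and prime to $\ell$, in such a way that $S_1:=S\cup\{\fq_1,\dots,\fq_e\}$ satisfies (C). Apply Lemma \ref{lem:glue} to $\varphi_v$, the $\psi_i$, and the trivial characters at $V\setminus\{v\}$. We obtain a totally real field $L$, whose group $C:=\Gal(L/F)$ is a cyclic $\ell$-group, with the following properties.
\begin{itemize}
\item The places of $V\setminus\{v\}$ split completely in $L$.
\item We have $\rec_v(x)=t^{\varphi_v(x)}$ in $C$, where $t$ has order $\ell^m$.
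\item The inertia group at $\fq_1$ has order $\ell^k$.
\end{itemize}
Put $K_1:=KL$. Then $(K_1,S_1)$ is admissible, and $\varphi$ is a test for it. We regard $G_{K_1}$ as a subgroup of $G_K\times C$. Let $\gamma$ generate its inertia group at $\fq_1$. Then $\gamma\in\{1\}\times C$ and $\gamma\in\Gamma_{K_1}$.

Let $\tau_v\in G_K$ be the element attached to $\varphi_v$, and put
\[
M:=R_{\varphi\setminus v}(K),\qquad X:=M[C]/(\nu(\tau_vt)).
\]
Let $x\in X$ be the image of $d_\varphi(K_1,S_1)$. By (S2), the image of $d_{\varphi\setminus v}(K_1,S_1)$ in $M[C]$ is $(\tau_vt-1)x$. By the induction hypothesis and \eqref{eq:unip}, this element is fixed by $B:=\langle\gamma^{\ell^m}\rangle$.

The group $\langle\tau_vt\rangle$ has order $\ell^m$ and acts freely on $C$. So $M[C]$ is an induced module for it, and the map $\tau_vt-1:X\to M[C]$ is injective. It follows that $x$ itself is fixed by $B$.

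The group $B$ has order $\ell^{k-m}\geq\ell^{2m}$. Since $C$ is cyclic, $B$ contains $\langle t\rangle$ with index divisible by $\ell^m$. Now $X$ is a direct sum indexed by $C/\langle t\rangle$, and $B/\langle t\rangle$ permutes the indices freely. Therefore $x=\sum_bbx_0$ for some $x_0\in X$, where $b$ runs through representatives of $B/\langle t\rangle$.

Consider the map $X\to R_\varphi(K)$ which sends $C$ to $1$. It sends $x$ to a multiple of $\ell^m$, hence to zero. By (S1) and (S3), it sends $x$ to
\[
d_\varphi(K,S_1)=(1-\sigma^{-1})^ed_\varphi(K,S).
\]
This completes the induction.
\end{proof}

\section{Ramification above $\ell$}\label{sec:wild}

If $H\subset F(\mu_{\ell^\infty})$, then $\Gamma_H$ is trivial, and Proposition \ref{prop:ann} says nothing about $H$ itself. We now apply it to extensions of $H$ that need no new primes in $S$.

Suppose that $V$ contains no place above $\ell$. We call a split test \emph{standard} if each $\varphi_v$ either equals $\ord_v\bmod\ell^m$ or is surjective on $O_v^\times$.

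\begin{prop}\label{prop:wild}
Let $d$ be a null Stickelberger system, and let $\varphi$ be a standard test for $(H,S)$. Suppose that $S\setminus V$ contains all places above $\ell$. Then $d_\varphi(H,S)=0$ if $\ell$ is odd, and $2d_\varphi(H,S)=0$ if $\ell=2$.
\end{prop}

\begin{proof}
By (S4), we may remove from both $S$ and $V$ the places where $\varphi_v=\ord_v$. So we may assume that every $\varphi_v$ is surjective on $O_v^\times$. Since $d$ is null, we may also assume that $r=\#V\geq1$.

Let $\mathcal U$ be the pro-$\ell$ completion of $\prod_{\lambda\mid\ell}O_\lambda^\times$, and consider the natural map
\[
h:\OO_V^\times\otimes\Z_\ell\to\mathcal U.
\]
Its source has rank $n-1+r$, and its target has rank $n$. We distinguish two cases, so that no form of Leopoldt's conjecture is needed.

\medskip
(The case where the cokernel of $h$ is infinite.) By class field theory, there is a $\Z_\ell$-extension $L_\infty/F$ in which $V$ splits completely. It is totally real and unramified outside $\ell$. It is not the cyclotomic $\Z_\ell$-extension, because $V\neq\emptyset$. Hence
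\[
\Gal(HL_\infty/HL_\infty\cap H(\mu_{\ell^\infty}))\simeq\Z_\ell.
\]
Let $\gamma$ be a generator of this group.

Let $K$ be a finite layer of $HL_\infty/H$, so large that $B:=\langle\gamma^{\ell^m}\rangle\subset\Gal(K/H)$ has order at least $\ell^m$. Then $\varphi$ is a split test for $(K,S)$, and $\gamma\in\Gamma_K$. By Proposition \ref{prop:ann} and \eqref{eq:unip}, the element $d_\varphi(K,S)\in R(K)$ is fixed by $B$. As $R(K)$ is free over $(\Z/\ell^m)[B]$, this element is divisible by $\sum_{b\in B}b$. So its image $d_\varphi(H,S)$ is zero.

\medskip
(The case where the cokernel of $h$ is finite.) The map $h$ is injective on the torsion subgroup $\{\pm1\}\otimes\Z_\ell$. Hence $\ker h$ is free of rank $r-1$. Its image in $(\Z/\ell^m)^r$ under $(\varphi_v)_{v\in V}$ is thus generated by $r-1$ elements. By the theory of elementary divisors, there are integers $a_v$, with $a_{v_1}=1$ after renumbering $V$, such that
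\[
\sum_{v\in V}a_v\varphi_v=0\quad\text{on }\ker h.
\]
The character $-\sum_va_v\varphi_v$ of $\OO_V^\times\otimes\Z_\ell$ therefore factors through the image of $h$. Extend it to a continuous character $\mathcal U\to\Q_\ell/\Z_\ell$. Apply Lemma \ref{lem:glue} to this character and the $a_v\varphi_v$. Let $L$ be the resulting field, and put $K:=HL$.

The pair $(K,S)$ is admissible, and $\varphi$ is a test for it. We have $\tau_v=\tau^{a_v}$, where $\tau:=\tau_{v_1}\in\Gal(K/H)$ has order $\ell^m$. Since $\varphi_{v_1}$ is surjective on units, $\tau$ lies in the inertia group at $v_1$. Since $v_1\nmid\ell$, we get $\tau\in\Gamma_K$. Proposition \ref{prop:ann} now gives
\begin{equation}\label{eq:kill}
(\tau-1)^ed_\varphi(K,S)=0.
\end{equation}

Define a ring $A$ by
\[
A:=\begin{cases}(\Z/\ell^m)[z]/(z^2)&\ell\neq2,\\(\Z/2^{m-1})[z]/(z^3)&\ell=2.\end{cases}
\]
For $y\in zA$, we have
\[
\nu(1+y)=\ell^m+\binom{\ell^m}{2}y+\binom{\ell^m}{3}y^2=0.
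\]
So $\tau\mapsto1+z$ defines a ring homomorphism $(\Z/\ell^m)[\langle\tau\rangle]\to A$ which kills every $\nu(\tau_v)$. Consequently $R_\varphi(K)$ maps to the free $A$-module
\[
R(K)\otimes_{(\Z/\ell^m)[\langle\tau\rangle]}A.
\]
By \eqref{eq:kill}, the image of $d_\varphi(K,S)$ in this module is killed by $z^e$. It is therefore divisible by $z$. Setting $z=0$ and projecting to $H$, we find that $d_\varphi(H,S)$ vanishes if $\ell$ is odd, and vanishes modulo $2^{m-1}$ if $\ell=2$.
\end{proof}

\section{Proof of the main theorems}

Let $H$, $S$ and $V$ be as in the introduction. Decompose each $N_v\otimes\Z_\ell$ with $v\in V$ into cyclic $\Z_\ell$-modules. For $v\nmid\ell$, use the decomposition
\[
N_v\otimes\Z_\ell=\Z_\ell\pi_v\oplus\bigl((O_v^\times/J_v)\otimes\Z_\ell\bigr).
\]
Then $\bigotimes_{v\in V}N_v\otimes\Z_\ell$ is a direct sum of tensor products of cyclic modules. Each such product is detected by projecting all its factors onto $\Z/\ell^m$ for suitable $m$. Hence an element of $\bigotimes_{v\in V}N_v\otimes\Z_\ell[G]$ is zero as soon as it is killed by all split tests, for all $m$. If $V$ contains no place above $\ell$, the standard tests suffice.

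Put $d:=\theta-\Delta$. By Propositions \ref{prop:theta} and \ref{prop:Delta}, this is a null system, and
\begin{equation}\label{eq:final}
\varphi(\mathcal E)=(1-c)^{n-1}d_\varphi(H,S)=(1-c)\,2^{n-2}d_\varphi(H,S)
\end{equation}
for every split test $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Condition (A) says that $c\in\Gamma_H$. Proposition \ref{prop:ann} with $\sigma=c$ then gives $2^ed_\varphi(H,S)=0$ for every split test. Under condition (B), we apply Proposition \ref{prop:wild} to the standard tests. In both cases $d_\varphi(H,S)=0$ if $\ell$ is odd, and $4d_\varphi(H,S)=0$ if $\ell=2$. The assertions about $\mathcal E_\ell$ follow from \eqref{eq:final}.

Now suppose that all ramification indices of $\ell$ in $F$ are odd. For $\lambda\mid\ell$, the inertia group of $\lambda$ in $\Gal(F(\mu_{\ell^\infty})/F)$ has odd index in $\Z_\ell^\times$. So it contains $-1$, which is the complex conjugation. If (A) fails, then every such $\lambda$ ramifies in $H\cap F(\mu_{\ell^\infty})$, and therefore lies in $S\setminus V$. Thus (B) holds.
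\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Theorem \ref{thm:main2} gives $\mathcal E_\ell=0$ for every $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
The first assertion follows from Proposition \ref{prop:ann} and \eqref{eq:final}, since $e=1$.

For the second, decompose $R(H)$ into local rings. They correspond to the conjugacy classes over $\Q_\ell$ of the odd characters $\chi$ of $G$ of order prime to $\ell$. If $\chi(\sigma)\neq1$ for some $\sigma\in\Gamma_H$, then $\sigma-1$ is a unit in the $\chi$-component. So this component of $d_\varphi(H,S)$ vanishes.

Otherwise, the field cut out by $\chi$ is a CM subextension of $(H\cap F(\mu_\ell))/F$. By assumption, no place above $\ell$ splits completely in it. Hence $V$ contains no place above $\ell$. Moreover $1-\sigma_\lambda^{-1}$ is a unit in the $\chi$-component for each $\lambda\mid\ell$ outside $S$. Let $S_1$ be obtained by adding these places to $S$. Then $(H,S_1)$ is admissible, and $d_\varphi(H,S_1)=0$ for standard $\varphi$ by Proposition \ref{prop:wild}. By (S3), the $\chi$-component of $d_\varphi(H,S)$ vanishes. We conclude by \eqref{eq:final}.
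\end{proof}

\section{Some examples}

Let $F$ be the real subfield of $\Q(\mu_{11})$. It is cyclic of degree five, so Theorem \ref{thm:main1} applies to all its abelian CM extensions.

For $H=F(\sqrt{-7})$, the prime $(2)$ of $F$ splits in $H$. Taking $V=\{(2)\}$, we obtain an exact $2$-adic formula for the Brumer--Stark unit.

For $H=\Q(\mu_{11})$, let $V$ consist of the five primes above $23$. We obtain an exact formula for a Rubin--Stark element of rank five. The groups $O_v^\times$ for $v\in V$ contain $\mu_{11}$, so the formula has a torsion component at $\ell=11$. Every prime $\fq$ with $N\fq\equiv1\pmod{11}$ splits in $H$, and its Euler factor in $\Z[G]$ is zero. This component is supplied by Proposition \ref{prop:wild}.

Now let $F$ be real quadratic, and let $\ell$ be an odd prime lying below no prime of $T$. Theorem \ref{thm:main3} gives $\mathcal E_\ell=0$ unless all of the following hold:
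\begin{itemize}
\item $\ell\equiv3\pmod4$ and $\ell$ ramifies in $F$;
\item $H$ contains $\sqrt{-\ell}$;
\item the prime above $\ell$ splits in $F(\sqrt{-\ell})$.
\end{itemize}
This never happens for $F=\Q(\sqrt5)$. It does happen for $F=\Q(\sqrt6)$, $\ell=3$ and $H=F(\sqrt{-3})$, and our results do not decide whether $\mathcal E_3=0$ in that case.

\end{document}
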